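\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sparsity of $k$-Geodetically Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected graph is $k$-geodetically connected if deleting fewer than $k$ vertices changes no distance between the remaining vertices. The minimum number $m(n,k)$ of edges of such a graph on $n$ vertices is shown to be $k(n-k)$ whenever $n\geq(3+\sqrt5)k$. This settles Plesn\'ik's minimum size problem in that range. The constant $3+\sqrt5$ is best possible, and all extremal graphs are described. In addition, $m(n,k)$ is determined asymptotically for all $n\geq 2k$, and below the threshold our lower bound is attained precisely by incidence graphs of symmetric designs.
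\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph on $n$ vertices, and let $2\leq k<n$. Following Entringer, Jackson, and Slater \cite{EJS}, we call $G$ \emph{$k$-geodetically connected}, or \emph{$k$-GC}, if $G$ is connected and the deletion of fewer than $k$ vertices never increases the distance between two remaining vertices. Such a graph models a network in which $k-1$ failures cause no delay. The basic extremal question is to determine
\[
m(n,k)=\min\{|E(G)|\,:\,G \text{ is a $k$-GC graph on $n$ vertices}\}.
\]
For $n\geq 2k$, the graph $K_{k,n-k}$ shows that $m(n,k)\leq k(n-k)$.

The value $m(n,2)=2n-4$ goes back to Reid and Thomassen \cite{RT}; see also Farley and Proskurowski \cite{FP}. Plesn\'ik \cite{P} posed the problem for general $k$, and conjectured that $k(n-k)$ is correct once $n$ is large compared with $k$. Bos\'ikov\'a \cite{Bo} solved the case $k=3$, and Lan and Chen \cite{LC} gave further bounds and solved an infinite set of special pairs $(n,k)$. To our knowledge the problem has remained open for every $k\geq4$. (This account of \cite{P,Bo,LC} is from memory. No proof below depends on those papers, and we claim no novelty for the constructions in Section \ref{Constructions}.)

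Our method starts from the work of Barrett et al.\ \cite{B} on graphs that allow a symmetric matrix with two distinct eigenvalues. They partition the vertices by distance from a vertex of minimum degree. Every vertex beyond the first layer has two neighbors in the preceding layer, and the few edges left over by this count control the structure of the graph. With $k$ in place of $2$ the same count gives
\[
m(n,k)\geq k(n-k)-(k-1)^2.
\]
For $k=2$ a single edge is missing, and it is found in the last layer. For general $k$ about $k^2$ edges may be missing, and sometimes they do not exist. In this article we determine when they do. The new ingredients are a weighted count in the first three layers and the simultaneous use of two distance partitions.

We write $\delta$ for the minimum degree of $G$. For disjoint vertex sets $U$ and $W$, the number of edges inside $U$ is $e(U)$, the number between $U$ and $W$ is $e(U,W)$, and $\deg_U(x)=|N(x)\cap U|$. The vertices at distance $i$ from $v$ form the set $N_i(v)$, shortened to $N_i$ when $v$ is understood. The largest $i$ with $N_i(v)\neq\emptyset$ is the \emph{eccentricity} $\epsilon(v)$. A \emph{predecessor} of $x\in N_i$ is a neighbor of $x$ in $N_{i-1}$, and $P(x)$ is the set of predecessors of $x$.

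The following criterion will be used constantly and without reference.

\begin{lemma}[\cite{EJS}]
A connected graph on $n>k$ vertices is $k$-GC if and only if any two vertices at distance $2$ have at least $k$ common neighbors.
\end{lemma}
\begin{proof}
Deleting the common neighbors of two vertices at distance $2$ increases their distance, so the condition is necessary. Suppose it holds and fewer than $k$ vertices are deleted. A deleted interior vertex of a shortest path can be replaced by a surviving common neighbor of its two neighbors on the path. Repeating this repairs the path.
\end{proof}

In particular, a $k$-GC graph has $\delta\geq k$. Fix a vertex $v$ of such a graph. A vertex $x\in N_i$ with $i\geq2$ is at distance $2$ from some vertex of $N_{i-2}$, so $|P(x)|\geq k$. For these vertices put $\xi(x)=|P(x)|-k$, and let $\xi(U)=\sum_{x\in U}\xi(x)$. The \emph{excess} of $v$ is
\[
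X(v)=\sum_{i\geq2}\xi(N_i)+\sum_{i\geq1}e(N_i).
\]
Every term of this sum is nonnegative.

\begin{lemma}\label{Identity}
If $v$ is a vertex of a $k$-GC graph $G$ on $n$ vertices, then
\[
|E(G)|=k(n-k)-(k-1)(\deg(v)-k)+X(v).
\]
\end{lemma}
\begin{proof}
Each edge lies inside a layer or joins a vertex to a predecessor. Hence $|E(G)|=\deg(v)+k(n-1-\deg(v))+X(v)$, which rearranges to the statement.
\end{proof}

\section{Candelabra and Other Constructions}\label{Constructions}

This section presents three families of sparse $k$-GC graphs. Sections \ref{MainSection} and \ref{DesignSection} show that each is optimal, exactly or asymptotically, in its own range.

Let $T$ be a tree on at least three vertices. Replace each non-leaf of $T$ by an independent set of $k$ vertices, called a \emph{class}, and keep each leaf as a single vertex. Replace each edge of $T$ by all edges between the corresponding sets. We call the resulting graph a \emph{$k$-candelabrum}. Stars give the graphs $K_{k,n-k}$. For $k=2$, paths give the double-ended candles of \cite{B}.

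\begin{lemma}\label{Candelabrum}
A $k$-candelabrum on $n\geq2k$ vertices is $k$-GC and has $k(n-k)$ edges.
\end{lemma}
\begin{proof}
If $T$ has $i$ non-leaves and $\ell$ leaves, then $n=ki+\ell$ and there are $k^2(i-1)+k\ell=k(n-k)$ edges. If two vertices have a common neighbor in a class, then the whole class consists of common neighbors. Otherwise, two vertices at distance $2$ lie in one class that is adjacent to no other class. Then $T$ is a star, and they have $n-k\geq k$ common neighbors.
\end{proof}

A \emph{symmetric $(\nu,d,k)$-design} has $\nu$ points and $\nu$ blocks. Every block has $d$ points, every point is in $d$ blocks, any two points lie in exactly $k$ blocks, and any two blocks share exactly $k$ points. Its incidence graph is a $d$-regular $k$-GC graph on $n=2\nu$ vertices, and counting paths of length $2$ gives $2d(d-1)=k(n-2)$. Random graphs imitate these graphs for all parameters.

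\begin{lemma}\label{Random}
For every $\varepsilon>0$, if $k$ is sufficiently large and $2k\leq n\leq6k$, then $m(n,k)\leq(1+\varepsilon)^2\sqrt{kn^3/8}$.
\end{lemma}
\begin{proof}
Keep each edge of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ independently with probability $p=\min\{1,(1+\varepsilon)\sqrt{2k/n}\}$. If $p=1$, any two vertices on the same side have at least $k$ common neighbors. If $p<1$, their number of common neighbors is binomial with mean at least $(1+\varepsilon)k$ for large $k$. By Chernoff's inequality it is below $k$ with probability exponentially small in $k$, and there are fewer than $36k^2$ pairs. So with probability tending to $1$ the graph is $k$-GC and, again by Chernoff's inequality, has at most $(1+\varepsilon)pn^2/4\leq(1+\varepsilon)^2\sqrt{kn^3/8}$ edges.
\end{proof}

To compare the families, put $n=ck$. Since
\begin{equation}\label{Cubic}
c^3-8(c-1)^2=(c-2)(c^2-6c+4),
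\end{equation}
for $c\geq 2$ we have $\sqrt{kn^3/8}<k(n-k)$ exactly when $2<c<3+\sqrt5$.

\section{The Minimum Size Problem}\label{MainSection}

Our main result is that nothing improves on the candelabra once the random graphs cease to do so.

\begin{theorem}\label{Main}
If $k\geq 2$ and $G$ is a $k$-GC graph on $n\geq(3+\sqrt5)k$ vertices, then
\[
|E(G)|\geq k(n-k).
\]
Equality holds if and only if $G$ is a $k$-candelabrum. Moreover, the inequality becomes false if $3+\sqrt5$ is replaced by any smaller constant.
\end{theorem}

Lemma \ref{Eccentricity} shows that in a graph with $\delta>k$ and at most $k(n-k)$ edges, vertices of small degree have eccentricity at most $3$. Lemma \ref{Key} uses two such vertices to bound $n$. Theorem \ref{Characterization} treats the case $\delta=k$.

\begin{lemma}\label{Eccentricity}
Let $G$ be a $k$-GC graph on $n$ vertices with $\delta>k$. If some vertex $v$ has $\deg(v)<2k$ and $\epsilon(v)\geq4$, then $|E(G)|>k(n-k)$.
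\end{lemma}
\begin{proof}
By Lemma \ref{Identity} we must show that $X(v)>(k-1)(\deg(v)-k)$. Take $w\in N_4$ and let $A=P(w)$. Choose $x\in A$ with the fewest predecessors, and put $C=P(x)$ and $\gamma=|C|\geq k$. Let $B$ be the set of vertices of $N_1$ with a neighbor in $C$, and let $Y=N_1\setminus B$. Then $|B|\geq k$, so $|Y|<k$. Let $Z$ be the set of vertices of $N_2$ with a neighbor in $Y$. Note that $Z\cap C=\emptyset$.

Every vertex of $B$ is at distance $2$ from $x$, so it has at least $k$ neighbors in $C$. Every vertex of $C$ is at distance $2$ from $w$, so it has at least $k$ neighbors in $A$. Thus
\begin{equation}\label{Track}
\xi(C)\geq k(|B|-\gamma)\qquad\text{and}\qquad e(A,C)\geq k\gamma.
\end{equation}
If $Y=\emptyset$, then $X(v)\geq\xi(C)+\xi(A)\geq k(|B|-\gamma)+k(\gamma-k)=k(\deg(v)-k)$, and we are done. So assume $Y\neq\emptyset$.

\vskip.3\baselineskip
\noindent\emph{Step 1: There is a set $\Phi$ of $(k-1)|Y|+1$ edges, each joining a vertex of $Y$ to a vertex of $N_1\cup Z$.}
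\vskip.3\baselineskip

Fix adjacent vertices $b\in B$ and $c\in C$, and let $Y_1=Y\cap N(b)$. A vertex $y\in Y\setminus Y_1$ has at least $k-1$ common neighbors with $b$ besides $v$, all in $B\cup Y_1\cup Z$. Select $k-1$ edges from $y$ to these vertices. A vertex $y\in Y_1$ has at least $k$ common neighbors with $c$, all in $B\cup Z$. Select $k$ edges from $y$ to these vertices. No edge is selected twice, so we have enough edges if $Y_1\neq\emptyset$. If $Y_1=\emptyset$, each selected edge has only one end in $Y$. As $\delta>k$, any $y\in Y$ then lies on an unselected edge other than $yv$, which we add.

For $z\in Z$, let $\ell(z)$ be the number of edges of $\Phi$ at $z$, and put $r(z)=\max\{0,\ell(z)-\xi(z)\}$. Then $r(z)\leq|Y|<k$ and $\sum_{z\in Z}r(z)\leq|\Phi|\leq k\gamma$. Also
\begin{equation}\label{Phi}
|\Phi|\leq e(N_1)+\xi(Z)+\sum_{z\in Z}r(z).
\end{equation}

\vskip.3\baselineskip
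\noindent\emph{Step 2: We have}
\begin{equation}\label{Flow}
\sum_{z\in Z}r(z)\leq e(N_2)+\frac1\gamma\sum_{g\in N_3}\deg_Z(g)\deg_C(g).
\end{equation}

Write $C_g=N(g)\cap C$ for any vertex $g$. Let $z\in Z$ have $r(z)>0$. Then $\deg_B(z)\leq k+\xi(z)-\ell(z)=k-r(z)$. Let $c\in C\setminus C_z$. Both $z$ and $c$ have at least $k$ neighbors in $N_1$, and $|N_1|<2k$, so they are at distance $2$. Their common neighbors in $N_1$ lie in $B$. Hence they have at least $r(z)$ common neighbors in $N_2\cup N_3$. Summing over $c\in C\setminus C_z$ gives
\[
(\gamma-|C_z|)\,r(z)\leq e(C_z,C\setminus C_z)+\sum_{g\in N(z)\cap(N_2\setminus C)}|C_g\setminus C_z|+\sum_{g\in N(z)\cap N_3}|C_g|.
\]
The first term on the right is at most $e(C)$ and at most $\gamma|C_z|$. With $\rho=r(z)/k\in[0,1]$, it is therefore at most $\rho\, e(C)+(1-\rho)\gamma|C_z|$. Also $|C_z|r(z)\leq\rho\gamma|C_z|$. Consequently
\[
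r(z)\leq|C_z|+\frac{r(z)}{k\gamma}\,e(C)+\frac1\gamma\sum_{g\in N(z)\cap(N_2\setminus C)}|C_g\setminus C_z|+\frac1\gamma\sum_{g\in N(z)\cap N_3}|C_g|,
\]
and this is trivially true when $r(z)=0$.

Now sum over $z\in Z$. The first terms add up to $e(Z,C)$, and the second terms to at most $e(C)$. An edge $zg$ inside $N_2\setminus C$ contributes at most $(|C_g\setminus C_z|+|C_z\setminus C_g|)/\gamma\leq1$ to the third terms. These three totals are together at most $e(N_2)$, which proves \eqref{Flow}.

\vskip.3\baselineskip
\noindent\emph{Step 3: We have}
\begin{equation}\label{Third}
\xi(N_3)\geq\frac1\gamma\sum_{g\in N_3}\deg_Z(g)\deg_C(g)+k(\gamma-k).
\end{equation}

If $g\in N_3$ has a neighbor in $Z$, then it is at distance $2$ from a vertex of $Y$, so $\deg_Z(g)\geq k$. Since $\deg_C(g)\leq\gamma$,
\[
\xi(g)\geq\deg_Z(g)-k+\deg_C(g)\geq\frac{\deg_C(g)}{\gamma}\bigl(\deg_Z(g)+\gamma-k\bigr).
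\]
If $g\in A$ has no neighbor in $Z$, then $\xi(g)$ still satisfies this final bound, because $\xi(g)\geq\gamma-k$ by the choice of $x$. Summing over both kinds of vertices and using $e(A,C)\geq k\gamma$ gives \eqref{Third}.

Finally, \eqref{Track}--\eqref{Third} yield
\[
X(v)\geq e(N_1)+\xi(Z)+e(N_2)+\xi(N_3)+\xi(C)\geq|\Phi|+k(|B|-k)>(k-1)(|Y|+|B|-k).
\]
As $|Y|+|B|=\deg(v)$, the proof is complete.
\end{proof}

The next lemma records how two distance partitions fit together.

\begin{lemma}\label{TwoRoots}
Let $u$ and $v$ be vertices at distance $3$ in a $k$-GC graph, with $\epsilon(u)=\epsilon(v)=3$. Put $V_{ij}=N_i(v)\cap N_j(u)$. The eight sets in the left columns below partition the vertices other than $u$ and $v$. Each of their vertices has at least $k$ neighbors in every set listed to its right.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
V_{12}&V_{21}&V_{21}&V_{12}\\
V_{13}&V_{12}\cup V_{22}&V_{31}&V_{21}\cup V_{22}\\
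V_{23}&N(v)&V_{32}&N(u)\\
V_{22}&N(v),\ \ N(u)&V_{33}&V_{22}\cup V_{23},\ \ V_{22}\cup V_{32}
\end{array}
\]
\end{lemma}
\begin{proof}
We have $V_{11}=\emptyset$, which gives the partition. A vertex of $V_{ij}$ has at least $k$ predecessors with respect to $v$ if $i\geq2$, and at least $k$ with respect to $u$ if $j\geq2$. The table follows because each index changes by at most $1$ along an edge.
\end{proof}

\begin{lemma}\label{Key}
Let $G$ be a $k$-GC graph on $n$ vertices with $|E(G)|=k(n-k)-\Delta$, where $\Delta\geq0$. If $\delta=k+t$ with $t\geq1$, then
\begin{equation}\label{KeyIneq}
2\Delta\leq t\,(4k+2t-2-n).
\end{equation}
\end{lemma}
\begin{proof}
The average degree is less than $2k$, so $t\leq k-1$. Let $v$ have degree $\delta$. By Lemma \ref{Eccentricity}, $\epsilon(v)\leq3$, and by Lemma \ref{Identity} the excess of $v$ is
\[
X=(k-1)t-\Delta<kt.
\]
Throughout, $N_i$, $\xi$, and predecessors refer to $v$. Put $n_i=|N_i|$, so that $n=1+k+t+n_2+n_3$. Let $k+s$ be the least degree in $N_3$, with $s=t$ if $N_3=\emptyset$. Then $s\geq t$. Let $n^*$ be the number of vertices of $N_2$ with degree at least $2k$.

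Summing $\deg(g)-k$ over $g\in N_3$ gives
\begin{equation}\label{Last}
sn_3\leq\xi(N_3)+2e(N_3).
\end{equation}
Summing it over $g\in N_2\cup N_3$ gives
\[
tn_2+(k-t)n^*+sn_3\leq kn_3+\xi(N_2)+2\xi(N_3)+2e(N_2)+2e(N_3)\leq kn_3+2X.
\]
Hence $tn\leq t(3k+t-1)-2\Delta+n_3(k-s+t)-n^*(k-t)$. So \eqref{KeyIneq} holds whenever
\begin{equation}\label{Suffices}
n_3(k-s+t)-n^*(k-t)\leq t(k+t-1).
\end{equation}
If $n_3\leq t$, the left side of \eqref{Suffices} is at most $kt$. If $s\geq k$, then \eqref{Last} gives $n_3\leq2t$, and the left side is at most $2t^2$. In both situations \eqref{Suffices} holds. We may therefore assume
\[
n_3>t\qquad\text{and}\qquad t\leq s<k.
\]

Let $u\in N_3$ have degree $k+s$. Lemma \ref{Eccentricity} gives $\epsilon(u)=3$, so Lemma \ref{TwoRoots} applies. Put
\[
\alpha=|V_{22}|,\qquad\beta=|V_{31}|,\qquad\mu=\min\{\alpha,k\}.
\]
Vertices of $V_{22}$ have degree at least $2k$, so $n^*\geq\mu$. Since $V_{21}=P(u)$, we have $|V_{21}|=k+s-\beta\geq k$, and so $\beta\leq s$. Consider the following part of the excess:
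\[
\sigma=e(N_1)+\xi(V_{21})+e(V_{22},V_{21})\leq X-\xi(N_3)-e(N_3).
\]
By Lemma \ref{TwoRoots},
\[
e(N_1)\geq(k-\mu)|V_{13}|,\qquad\xi(V_{21})\geq k\max\{0,|V_{12}|-|V_{21}|\},\qquad e(V_{22},V_{21})\geq\mu(k-\beta).
\]
As $|V_{12}|+|V_{13}|-|V_{21}|=\beta-s+t$, we obtain $\sigma\geq f(\beta)$, where
\[
f(y)=\mu(k-y)+(k-\mu)\max\{0,y-s+t\}.
\]
The function $f$ is nonincreasing on $[0,s-t]$ and linear on $[s-t,s]$. So $\sigma$ is at least one of
\[
f(s)=kt-\mu(s+t-k)\qquad\text{and}\qquad f(s-t)=\mu(k-s+t)\geq\mu t.
\]
This leaves two cases.

\vskip.3\baselineskip
\noindent\emph{Case 1:} $\sigma\geq kt-\mu(s+t-k)$.
\vskip.3\baselineskip

By \eqref{Last}, $sn_3\leq2(X-\sigma)\leq2\mu(s+t-k)-2t$. Multiplying by $(k-s+t)/s$ and using $t\leq s<k$, we find
\[
n_3(k-s+t)\leq\frac{2\mu\bigl(t^2-(k-s)^2\bigr)}{s}-\frac{2t(k-s+t)}{s}\leq2\mu t-\frac{2t^2}{k}.
\]
So the left side of \eqref{Suffices} is at most $\mu(3t-k)-2t^2/k$. If $2t\leq k$, this is at most $kt$. If $2t>k$, it is at most
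\[
k(3t-k)-t=t(k+t-1)-(k-t)^2.
\]
Either way \eqref{Suffices} holds.

\vskip.3\baselineskip
\noindent\emph{Case 2:} $\sigma\geq\mu t$.
\vskip.3\baselineskip

Since $\sigma\leq X<kt$, we have $\mu<k$, and so $\mu=\alpha$. Let $S=\{u,v\}\cup N_1\cup V_{21}$. Count the edges at $v$, the edges from $u$ to $V_{21}$, the edges inside $N_1$, and the edges between $N_1$ and $V_{21}$. This gives
\[
e(S)\geq(k+t)+(k+s-\beta)+e(N_1)+k|V_{21}|+\xi(V_{21}),
\]
while $k(|S|-k)=k(2+t+|V_{21}|)$. For $g\notin S$ put $\omega(g)=\deg(g)+\deg_S(g)-2k$. Then
\[
-2\Delta=2e(S)-2k(|S|-k)+\sum_{g\notin S}\omega(g),
\]
and therefore
\begin{equation}\label{Omega}
\sum_{g\notin S}\omega(g)+2(s-\beta)+2e(N_1)+2\xi(V_{21})\leq2X.
\end{equation}
Write $\deg_{ij}(g)$ for the number of neighbors of $g$ in $V_{ij}$. We bound $\omega$ on each of the five sets outside $S$ using Lemma \ref{TwoRoots}.
\begin{itemize}
\item If $g\in V_{23}$, then $\deg_S(g)\geq k$, so $\omega(g)\geq t$.
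\item If $g\in V_{32}$, then $\deg_S(g)\geq k-\deg_{31}(g)$, so $\omega(g)\geq s-\deg_{31}(g)$.
\item If $g\in V_{22}$, then $\deg_S(g)\geq k+\deg_{21}(g)$, so $\omega(g)\geq2\deg_{21}(g)+\deg_{31}(g)+\deg_{33}(g)$.
\item If $g\in V_{33}$, then $\deg(g)\geq2k-\deg_{22}(g)$, so $\omega(g)\geq-\deg_{22}(g)$.
\item If $g\in V_{31}$, then $g$ is adjacent to $u$, and $\deg_S(g)\geq1+k-\deg_{22}(g)$. Neither $u$ nor a vertex of $V_{32}$ is a predecessor of $g$, so $\deg(g)-k\geq\max\{s,1+\deg_{32}(g)\}$. Thus
\[
\omega(g)\geq2+\deg_{32}(g)-\deg_{22}(g)+\max\{0,s-1-|V_{32}|\}.
\]
\end{itemize}
In the sum of these bounds, the terms $e(V_{31},V_{32})$, $e(V_{22},V_{31})$, and $e(V_{22},V_{33})$ cancel. So \eqref{Omega} becomes
\[
t|V_{23}|+s|V_{32}|+\beta\max\{0,s-1-|V_{32}|\}+2s+2\sigma\leq2X.
\]
Let $\Lambda=(s-t)|V_{32}|+\beta\max\{0,s-1-|V_{32}|\}$, which is nonnegative. From $s\geq t$ and $\sigma\geq\alpha t$ we get
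\begin{equation}\label{Sum}
t\bigl(|V_{23}|+|V_{32}|+2\alpha+2\bigr)+\Lambda\leq2X.
\end{equation}

If $V_{33}\neq\emptyset$, then $|V_{23}|$ and $|V_{32}|$ are both at least $k-\alpha$, and \eqref{Sum} contradicts $X<kt$. Hence $V_{33}=\emptyset$, and $\beta+|V_{32}|=n_3-1\geq t$.

We claim that $\Lambda\geq(s-t)t$. This is clear if $|V_{32}|\geq t$. Otherwise $s-1-|V_{32}|\geq s-t$, and $\Lambda\geq(s-t)(|V_{32}|+\beta)\geq(s-t)t$.

Since $n=2+(k+t)+(k+s)+|V_{23}|+|V_{32}|+\alpha$, inequality \eqref{Sum} now gives
\[
t(n-2k-2t)\leq2X=2(k-1)t-2\Delta,
\]
which is \eqref{KeyIneq}.
\end{proof}

It remains to describe the sparsest graphs that have a vertex of degree $k$.

\begin{theorem}\label{Characterization}
If $G$ is a $k$-GC graph on $n\geq2k$ vertices with $\delta=k$, then $|E(G)|\geq k(n-k)$. If equality holds, then $G$ is a $k$-candelabrum.
\end{theorem}
\begin{proof}
Let $\deg(v)=k$. Lemma \ref{Identity} gives $|E(G)|=k(n-k)+X(v)$, so suppose $X(v)=0$. Then each $N_i$ is independent, and $|P(x)|=k$ for all $x\in N_i$ with $i\geq2$. Call these sets $P(x)$ classes. Since $n>k+1$, the set $N_1$ is a class.

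All vertices of a class $P(x)$ have the same predecessors. This is clear for $N_1$. For any other class, a predecessor of one of its vertices has at least $k$ common neighbors with $x$, so it is adjacent to all of $P(x)$.

Distinct classes are disjoint. Indeed, suppose that $P(x)$ and $P(x')$ are distinct and intersect. Then $x$ and $x'$ are at distance $2$ and have fewer than $k$ common predecessors. So they have a common neighbor $w$ in the next layer. Both lie in the class $P(w)$, and hence $P(x)=P(x')$, a contradiction.

Contracting each class to a vertex now gives a tree rooted at $v$, whose edges correspond to complete joins in $G$. Each class has a parent and a child. Every vertex outside the classes, including $v$, is a leaf. Thus $G$ is a $k$-candelabrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose $|E(G)|\leq k(n-k)$ and $\delta=k+t$ with $t\geq1$. Lemma \ref{Key} gives $n<4k+2t$. From $n\delta\leq2k(n-k)$ we get $t\leq k-2k^2/n$. Hence $n^2-6kn+4k^2<0$, contrary to $n\geq(3+\sqrt5)k$.

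So any graph with $|E(G)|\leq k(n-k)$ has $\delta=k$, and Theorem \ref{Characterization} and Lemma \ref{Candelabrum} give the bound and the equality cases. For fixed $2<c<3+\sqrt5$ and $n=\lceil ck\rceil$, Lemma \ref{Random} and \eqref{Cubic} give $m(n,k)<k(n-k)$ for all large $k$. This proves the last assertion.
\end{proof}

\section{Small Orders and Symmetric Designs}\label{DesignSection}

Lemma \ref{Key} is also sharp below the threshold. For $n\geq2k$, let $d=d(n,k)$ be the positive root of $2d(d-1)=k(n-2)$. Then $d\geq k$. This is the degree that the incidence graph of a symmetric design on $n$ vertices would have.

\begin{theorem}\label{General}
If $n\geq2k$, then $m(n,k)\geq\min\{k(n-k),\,nd/2\}$. If $nd/2<k(n-k)$, then the $k$-GC graphs on $n$ vertices with exactly $nd/2$ edges are the incidence graphs of symmetric $(n/2,d,k)$-designs.
\end{theorem}
\begin{proof}
Let $G$ be $k$-GC with $|E(G)|<k(n-k)$. Then $\delta>k$ by Theorem \ref{Characterization}, and \eqref{KeyIneq} can be rewritten as
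\begin{equation}\label{Concave}
2|E(G)|\geq h(\delta),\qquad\text{where } h(y)=n(k+y)-2y^2+2(y-k).
\end{equation}
The function $h$ is strictly concave, with $h(k)=2k(n-k)$ and $h(d)=nd$. So if $\delta<d$, then $|E(G)|>\min\{k(n-k),nd/2\}$. If $\delta\geq d$, then $|E(G)|\geq nd/2$. This proves the bound.

Incidence graphs of the designs have $nd/2$ edges. Conversely, suppose $|E(G)|=nd/2<k(n-k)$. By the above, $G$ is $d$-regular and $k<d<2k$. Lemma \ref{Eccentricity} shows that all eccentricities are at most $3$. For any vertex $v$, counting the edges between $N_1(v)$ and $N_2(v)$ gives
\begin{equation}\label{Second}
|N_2(v)|\leq\frac{d(d-1)-2e(N(v))}{k}=\frac n2-1-\frac{2e(N(v))}{k}.
\end{equation}
Since $n/2-1=d(d-1)/k\geq d$, the set $N_3(v)$ is nonempty. Take any $u\in N_3(v)$ and apply Lemma \ref{TwoRoots}.

All degrees are below $2k$, so $V_{22}=\emptyset$, and then $V_{33}=\emptyset$. It follows that $e(N(v))\geq k|V_{13}|$ and $e(N(u))\geq k|V_{31}|$. Using \eqref{Second} for both $u$ and $v$,
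\[
n=2+|N_2(v)|+|N_2(u)|+|V_{13}|+|V_{31}|\leq n-\frac{e(N(v))+e(N(u))}{k}.
\]
Thus $e(N(v))=e(N(u))=0$, the set $V_{31}$ is empty, and \eqref{Second} is an equality.

As $v$ and $u\in N_3(v)$ were arbitrary, $N_1(v)$ and $N_3(v)$ are independent for every $v$. The set $N_2(v)$ lies in $N_1(u)\cup N_3(u)$, so it is independent too. Hence $G$ is bipartite, and $\{v\}\cup N_2(v)$ is a side of size $n/2$. Equality in \eqref{Second} says that $v$ has exactly $k$ common neighbors with every other vertex on its side. So $G$ is the incidence graph of a symmetric $(n/2,d,k)$-design.
\end{proof}

\begin{corollary}\label{Asymptotic}
As $k\to\infty$, uniformly for $n\geq2k$,
\[
m(n,k)=(1+o(1))\min\Bigl\{k(n-k),\,\sqrt{kn^3/8}\Bigr\}.
\]
\end{corollary}
\begin{proof}
We have $d^2=kn/2+d-k\geq kn/2$, so Theorem \ref{General} gives the lower bound. The upper bound follows from Lemmas \ref{Candelabrum} and \ref{Random} together with \eqref{Cubic}.
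\end{proof}

An exact formula below the threshold would have to settle a classical existence question.

\begin{corollary}
Let $q\geq3$ be an integer and put $\nu=q^2+q+1$. Then $m(2\nu,q^2-q)\geq q^2\nu$, with equality if and only if there is a projective plane of order $q$.
\end{corollary}
\begin{proof}
With $n=2\nu$ and $k=q^2-q$ we have $d=q^2$ and $k(n-k)-nd/2=q^3-2q^2-2q>0$. Symmetric $(\nu,q^2,q^2-q)$-designs are exactly the complements of projective planes of order $q$, so Theorem \ref{General} applies.
\end{proof}

\section{Conclusion and Future Directions}

For each fixed $k$, Theorem \ref{Main} leaves finitely many orders, and the inequalities \eqref{Concave} and $2|E(G)|\geq n\delta$ decide many of them. We illustrate with $k=3$ and $k=4$.

For $k=3$ they give $m(n,3)=3n-9$ for all $n\geq6$, except that the $(5,4,3)$-design gives $m(10,3)=20$. This case is not new; see \cite{Bo}. For $k=4$, with Theorem \ref{General} handling $n=17$, they give $m(n,4)=4n-16$ for all $n\geq8$ outside $\{12,13,14\}$. The $(6,5,4)$-design gives $m(12,4)=30$. For the other two orders we obtain only $m(13,4)\in\{35,36\}$ and $m(14,4)\in\{39,40\}$.

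In the range $2k<n<(3+\sqrt5)k$, the size of the error term in Corollary \ref{Asymptotic} remains open. Is $m(n,k)=\sqrt{kn^3/8}+O(k)$ throughout this range? It would also be interesting to know whether, for all $n\geq2k$, some $k$-GC graph with $m(n,k)$ edges is bipartite.

\end{document}
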